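\documentclass[11pt,twoside,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{notation}[definition]{Notation}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\rD}{\overline{\Delta}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\U}{\mathcal U}

\title{On the Hopf algebras which come from brace algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

Many Hopf algebras of combinatorics are free as algebras and cofree as coalgebras. This is so for those of L. Foissy \cite{F1}, of J.-L. Loday and M. Ronco \cite{L-R1}, and of C. Malvenuto and C. Reutenauer \cite{M-R}. In \cite{O-G}, J.-M. Oudom and D. Guin built the enveloping algebra of a pre-Lie algebra on its symmetric coalgebra, and suggested that brace algebras should take over when both commutativity and cocommutativity are dropped. It is now known that a cofree Hopf algebra comes from a brace algebra exactly when it carries some further structure: a dendriform splitting of its product \cite{Ch} \cite{Ro}, or right-sided coordinates \cite{L-R2}. Such a structure has been found in many examples, one at a time; see for instance \cite{F2}.

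\medskip
We prove that this structure exists for a reason which involves only the underlying algebra. In particular, \emph{over any field, every graded connected Hopf algebra of countable dimension which is free and cofree is the Hopf algebra of a brace algebra}. In characteristic zero the grading is not needed, and it is enough that the algebra have a free factor of infinite rank. On the other hand, cofreeness alone does not suffice. Our braces result from infinitely many choices and need not respect the grading. We show that this cannot be avoided in odd characteristic. We have not been able to decide whether it can be avoided in characteristic zero.

\medskip
The first part turns the problem into the search for a right ideal complementary to the primitive elements. In the second part, we construct such an ideal one generator at a time, as one constructs generic actions of free groups \cite{D}. Each step uses up a primitive element which is free over everything chosen before. The third part supplies these elements by a growth argument, and contains the main theorem. The fourth part gives its cocommutative counterpart. The last part contains the two counterexamples, and compares our results with the closest earlier work, Foissy's study of free and cofree Hopf algebras \cite{F3}.

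\medskip
Throughout, $\Bbbk$ is a field and associative algebras have a unit.

\section{Brace algebras, pre-Lie algebras and right ideals.}

\begin{notation}\label{not}
Let $H$ be a Hopf algebra, with antipode $S$. We write $H_+=\ker\varepsilon$, and $\rD(a)=\Delta(a)-a\otimes1-1\otimes a$ for $a\in H_+$. The kernel of $\rD$ is the Lie algebra $P(H)$ of primitive elements. The iterates of $\rD$ are denoted $\rD^{(n)}:H_+\to H_+^{\otimes n}$, with $\rD^{(1)}=\id$. We put $H_{[n]}=\Bbbk\oplus\ker\rD^{(n+1)}$ and $H_{[-1]}=0$. The Hopf algebra is \emph{connected} if it is the union of the $H_{[n]}$.

We shall use the following standard facts about a connected $H$ (see \cite{Sw}).
\begin{itemize}
\item[$(i)$] For $b\in H_{[n]}$, we have $\Delta(b)-1\otimes b\in H\otimes H_{[n-1]}$. If moreover $b\in H_+$ and $n\geq1$, then $\rD^{(n)}(b)\in P(H)^{\otimes n}$.
\item[$(ii)$] A product $p_1\cdots p_n$ of primitive elements lies in $H_{[n]}$, and its image by $\rD^{(n)}$ is $\sum_\sigma p_{\sigma(1)}\otimes\cdots\otimes p_{\sigma(n)}$. Hence, for linearly independent primitive elements $e_1,e_2,\dots$, the products $e_{i_1}\cdots e_{i_n}$ with $i_1<\cdots<i_n$ are linearly independent.
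\item[$(iii)$] Every finite subset of $H$ lies in a Hopf subalgebra which is finitely generated as an algebra.
\item[$(iv)$] In characteristic zero $H$ is a domain, since its associated graded algebra embeds in a shuffle algebra.
\end{itemize}
We say that $H$ is \emph{cofree} if its coalgebra is isomorphic to some $T(V)$ with the deconcatenation coproduct.
\end{notation}

\begin{definition}
Given a linear map $V\otimes T(V)\to V$, $v\otimes A\mapsto v\{A\}$, set $1*B=B$ and
\begin{equation}\label{star}
v_1\cdots v_n*B=B_{(1)}\,v_1\{B_{(2)}\}\,B_{(3)}\cdots B_{(2n-1)}\,v_n\{B_{(2n)}\}\,B_{(2n+1)},
\end{equation}
where Sweedler's notation refers to deconcatenation. One calls $V$ a \emph{brace algebra} if $v\{1\}=v$ and $v\{A\}\{B\}=v\{A*B\}$. Then $(T(V),*,\Delta)$ is a Hopf algebra \cite[5.2, 5.3]{O-G}, which we call the Hopf algebra of $V$.

A \emph{pre-Lie product} on a Lie algebra $L$ is a bilinear product $\circ$ such that
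\[
x\circ y-y\circ x=[x,y],\qquad (x\circ y)\circ z-(x\circ z)\circ y=x\circ[y,z].
\]
\end{definition}

\begin{definition}
A \emph{complement} in a connected Hopf algebra $H$ is a right ideal $J$ such that $H_+=P(H)\oplus J$.
\end{definition}

The next statement is a form of the right-sided condition of Loday and Ronco \cite{L-R2}. We include its short proof.

\begin{proposition}\label{crit}\quad
\begin{itemize}
\item[$(i)$] A cofree Hopf algebra is isomorphic to the Hopf algebra of a brace algebra if and only if it has a complement.
\item[$(ii)$] In characteristic zero, a Lie algebra $L$ has a pre-Lie product if and only if $\U(L)$ has a complement.
\end{itemize}
\end{proposition}

\begin{proof}
$(i)$ By (\ref{star}), the words of length at least $2$ span a complement in the Hopf algebra of a brace algebra.

Conversely, let $J$ be a complement in $H$, and let $\pi$ be the projection onto $V=P(H)$ with kernel $\Bbbk\oplus J$. There is a unique coalgebra map $H\to T(V)$ whose component of length one is $\pi$. It is bijective, because $H$ is cofree and a coalgebra endomorphism of $T(V)$ which is the identity on $V$ is unitriangular. We may thus assume that $H=T(V)$ as a coalgebra, with some product $*$, and that $\pi$ is the canonical projection. Put $v\{A\}=\pi(v*A)$. Since $J$ is a right ideal,
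\[
\pi(A*B)=\varepsilon(A)\pi(B)+\pi(A)\{B\}.
\]
Since $*$ is a coalgebra map, the component of length $m$ of $A*B$ is $\pi(A_{(1)}*B_{(1)})\cdots\pi(A_{(m)}*B_{(m)})$. These two formulas give (\ref{star}). Finally, $v\{A\}\{B\}=\pi(v*A*B)=v\{A*B\}$.

$(ii)$ If $L$ is pre-Lie, then $\U(L)$ is isomorphic to $S(L)$ with the product $(A\circ B_{(1)})B_{(2)}$, where $A\circ B$ has the same length as $A$ \cite[section 2]{O-G}. So $S^{\geq2}(L)$ is a complement. Conversely, a complement gives a projection $\pi$ onto $L$. For $x\circ y=\pi(xy)$ we have $(x\circ y)\circ z=\pi(xyz)$, and both identities follow.
\end{proof}

\section{The construction of a complement.}

\begin{definition}
A right ideal $J$ of a connected Hopf algebra $K$ is \emph{admissible} if $J\subset K_+$ and $J\cap P(K)=0$.
\end{definition}

We shall obtain a complement as an increasing union of admissible ideals of Hopf subalgebras. First, admissibility survives when the Hopf algebra grows. The argument is the classical one for Hopf subalgebras, due to Radford \cite{Ra} and Takeuchi \cite{T}.

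\begin{lemma}\label{ext}
Let $K$ be a Hopf subalgebra of a connected Hopf algebra $H$. If $J$ is admissible in $K$, then $JH$ is admissible in $H$.
\end{lemma}

\begin{proof}
Put $N_n=KH_{[n]}$. By (\ref{not}.$i$), we have $\Delta(N_n)\subset K\otimes N_n+H\otimes N_{n-1}$. So $N_n/N_{n-1}$ is a left Hopf module over $K$, hence a free left $K$-module. As $N_0=K$, there is a left $K$-linear retraction $r:H\to K$.

The map $H\to H\otimes_KH$, $b\mapsto S(b_{(1)})\otimes b_{(2)}$, vanishes on $K_+H$ and sends a primitive element $p$ to $1\otimes p-p\otimes1$. If $p\in JH$, we thus have $p\otimes1=1\otimes p$. Applying $a\otimes b\mapsto a\,r(b)$ gives $p=r(p)\in r(JH)\subset J$, whence $p=0$.
\end{proof}

\begin{notation}
For an algebra $B$, we denote by $B\langle X\rangle$ the free product of $B$ and $\Bbbk[X]$. It is graded by the degree in $X$, and its component of degree $j$ is $BXB\cdots XB\simeq B^{\otimes(j+1)}$. An element $v$ of an algebra $A\supset B$ is \emph{free over} $B$ if the map $B\langle X\rangle\to A$, $X\mapsto v$, is injective. It is then free over every subalgebra of $B$.

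Let $K$ be a connected Hopf algebra. We make $K'=K\langle X\rangle$ a connected Hopf algebra by declaring $X$ primitive. Its coproduct preserves the degree in $X$, and
\[
K'_+=K_+\oplus XK'\oplus K_+XK'.
\]
If the last component of $f\in K'_+$ is $\sum a_iXb_i$, we put $\widetilde f=\sum a_i\otimes b_i\in K_+\otimes K'$.

Let $\rho:K'\to K$ be the Hopf algebra map which fixes $K$ and kills $X$, and let $\delta=(\rho\otimes\id)\Delta$. We define an increasing filtration of $K'$ by
\[
F_{-1}=0,\qquad F_n=\{\,b\in K'\ :\ \delta(b)-1\otimes b\in K\otimes F_{n-1}\,\}.
\]
It is exhaustive by (\ref{not}.$i$), and $F_0$ contains $\Bbbk[X]$.
\end{notation}

The following lemma extracts primitive elements of $K$ from those of $K'$, by looking at what stands to the left of the first $X$.

\begin{lemma}\label{prefix}
Let $f\in P(K')$ be homogeneous of degree $m\geq1$.
\begin{itemize}
\item[$(i)$] If $\widetilde f=0$, then $f\in\Bbbk X^m$.
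\item[$(ii)$] If $\widetilde f\in K_+\otimes F_n$ and $\varphi$ is a linear form on $K'$ vanishing on $F_{n-1}$, then $(\id\otimes\varphi)(\widetilde f)\in P(K)$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ We may assume $f\neq0$. Write $f=X^jg$, with $j\geq1$ and $g$ homogeneous, $g\notin XK'$. Let $\sigma:K'\to\Bbbk[t]$ be the algebra map which kills $K_+$ and sends $X$ to $t$. Then $(\sigma\otimes\id)\Delta:K'\to K'[t]$ is the substitution of $X+t$ for $X$. As $f$ is primitive,
\[
(X+t)^j\,g(X+t)=f+\sigma(f).
\]
Reduce modulo $XK'[t]$ and take the coefficient of $t^j$. This shows that $g$ is congruent to a scalar modulo $XK'$. The scalar is not zero and $g$ is homogeneous, so $g\in\Bbbk$.

$(ii)$ Write $f=Xg+\sum a_iXb_i$, with $a_i\in K_+$ and $b_i\in F_n$. We have $\delta(f)=1\otimes f$. Identifying $KXK'$ with $K\otimes K'$, this reads
\[
\rho(g_{(1)})\otimes1\otimes g_{(2)}+\sum a_{i(1)}\rho(b_{i(1)})\otimes a_{i(2)}\otimes b_{i(2)}
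=1\otimes1\otimes g+\sum1\otimes a_i\otimes b_i .
\]
Let $q:K\to K_+$ be the projection with kernel $\Bbbk$, and apply $\id\otimes q\otimes\varphi$. The terms in $g$ disappear, and $(\id\otimes\varphi)\delta(b_i)=\varphi(b_i)1$. For $a=\sum\varphi(b_i)a_i$, what remains is $\Delta(a)-a\otimes1=1\otimes a$.
\end{proof}

\begin{proposition}\label{step}
Let $J$ be admissible in $K$, and let $u$ be an element of $K_+$ outside $P(K)+J$. Then
\[
J'=JK'+(X-u)K'
\]
is admissible in $K'=K\langle X\rangle$, and $u\in P(K')+J'$.
\end{proposition}

\begin{proof}
The last assertion holds because $X$ is primitive. Put $M=K_+/J$, and denote classes in $M$ by a bar. We define a linear map $c:K'_+\to M\oplus(M\otimes K')$ by
\[
c(a)=\overline a,\qquad c(aXb)=\overline a\otimes b,\qquad c(Xb)=c(ub)\qquad(a\in K_+,\ b\in K').
\]
The third formula makes sense, since $ub\in K_+\oplus K_+XK'$. The map $c$ vanishes on $JK'=J\oplus JXK'$ and on $(X-u)K'$. It is therefore enough to prove that $c$ is injective on $P(K')$.

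Give $M$ the degree $0$, and $\overline a\otimes b$ the degree of $Xb$. Then $c$ preserves the degree on $K_+\oplus K_+XK'$ and lowers it by one on $XK'$. Let $f=f_0+\cdots+f_m$ be primitive, with $f_j$ of degree $j$ and $f_m\neq0$. Each $f_j$ is primitive. Suppose that $c(f)=0$. Since $J$ is admissible, $m\geq1$.

The component of degree $m$ of $c(f)$ is the class of $\widetilde f_m$, so $\widetilde f_m\in J\otimes K'$. If $\widetilde f_m\neq0$, take the least $n$ with $\widetilde f_m\in K_+\otimes F_n$. Some linear form $\varphi$ vanishing on $F_{n-1}$ satisfies $(\id\otimes\varphi)(\widetilde f_m)\neq0$. By (\ref{prefix}.$ii$), this element lies in $J\cap P(K)$, which is impossible. Hence $\widetilde f_m=0$, and (\ref{prefix}.$i$) gives $f_m=\lambda X^m$ with $\lambda\neq0$.

If $m=1$, then $c(f)=0$ means that $f_0+\lambda u\in J$, against the choice of $u$.

If $m\geq2$, which happens only in positive characteristic, the component of degree $m-1$ gives
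\[
\widetilde f_{m-1}+\lambda\,u\otimes X^{m-2}\in J\otimes K'.
\]
Take the least $n\geq0$ with $\widetilde f_{m-1}\in K_+\otimes F_n$. If $n\geq1$, choose $\varphi$ for $\widetilde f_{m-1}$ as above. It kills $X^{m-2}\in F_0$, and we find again a nonzero element of $J\cap P(K)$. If $n=0$, choose any $\varphi$ with $\varphi(X^{m-2})=1$. Then (\ref{prefix}.$ii$) gives $\lambda u\in P(K)+J$. Both cases are excluded.
\end{proof}

\begin{theorem}\label{generic}
Let $H$ be a connected Hopf algebra of countable dimension. Suppose that, for every finitely generated Hopf subalgebra $K$, some primitive element of $H$ is free over $K$. Then $H$ has a complement.
\end{theorem}

\begin{proof}
Let $u_1,u_2,\dots$ span $H_+$. We construct an increasing sequence of finitely generated Hopf subalgebras $K_n$, and an increasing sequence of subspaces $J_n$, such that $J_n$ is admissible in $K_n$ and $u_n\in P(K_n)+J_n$. We start from $K_0=\Bbbk$ and $J_0=0$.

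Given $K_n$ and $J_n$, choose a finitely generated Hopf subalgebra $K$ containing $K_n$ and $u_{n+1}$. By (\ref{ext}), $J=J_nK$ is admissible in $K$. If $u_{n+1}\in P(K)+J$, take $K_{n+1}=K$ and $J_{n+1}=J$. Otherwise, choose a primitive element $\ell$ free over $K$. The Hopf subalgebra $K_{n+1}$ generated by $K$ and $\ell$ is isomorphic to $K\langle X\rangle$, and by (\ref{step}) we may take
\[
J_{n+1}=JK_{n+1}+(\ell-u_{n+1})K_{n+1}.
\]
The union of the $K_n$ is $H$. So the union of the $J_n$ is a right ideal of $H$. It meets $P(H)$ trivially, and together they span $H_+$.
\end{proof}

\section{The case of free algebras and of free products.}

The hypothesis of (\ref{generic}) concerns primitive elements, whereas the free generators of a Hopf algebra are seldom primitive. Indeed, we shall meet in section 5 free Hopf algebras of infinite rank whose primitive elements give only a plane in $H_+/H_+^2$. We shall make a generator primitive by bracketing it repeatedly with primitive elements.

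\begin{notation}
A Hopf algebra $H$ acts on itself by $w\cdot a=w_{(1)}aS(w_{(2)})$, and on $H^{\otimes m}$ through its coproduct. A primitive element acts on $H$ by the commutator, and this action commutes with $\rD$. Hence $\rD^{(m)}$ is $R$-linear, for every subalgebra $R$ generated by primitive elements. Such an $R$ is a Hopf subalgebra.
\end{notation}

\begin{lemma}\label{ann}
Let $H$ be a connected Hopf algebra and $Q$ a finite dimensional subspace of $P(H)$. Suppose that the subalgebra $R$ generated by $Q$ has infinite dimension. Then every $\tau\in Q^{\otimes m}$, $m\geq1$, is killed by a nonzero element of $R$.
\end{lemma}

\begin{proof}
Let $R_n$ be the span of the products of at most $n$ elements of $Q$, and put
\[
h_n=\dim R_n/R_{n-1},\qquad h(t)=\sum_{n\geq0}h_nt^n.
\]
We have $1\leq h_{n+n'}\leq h_nh_{n'}$. So the radius of convergence $r$ of $h$ lies in $(0,1]$, and $h_n\geq r^{-n}$ by Fekete's lemma. Thus $h(t)\to\infty$ as $t$ increases to $r$.

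Filter the Lie algebra generated by $Q$ by the length of brackets. Choose a basis $e_1,e_2,\dots$ adapted to this filtration, let $d_i\geq1$ be the weight of $e_i$, and put $l(t)=\sum_i t^{d_i}$. By (\ref{not}.$ii$), the increasing products of distinct $e_i$ of total weight at most $n$ are linearly independent elements of $R_n$. Multiply this inequality of dimensions by $(1-t)t^n$ and sum over $n$. For $0<t<r$, we get
\[
h(t)\ \geq\ \prod_i(1+t^{d_i})\ \geq\ 2^{\,l(t)}.
\]
Now $R_n\cdot\tau$ lies in the span of the tensors $e_{i_1}\otimes\cdots\otimes e_{i_m}$ of total weight at most $n+m$. If $w\mapsto w\cdot\tau$ were injective on $R$, the same summation would give
\[
t^mh(t)\ \leq\ l(t)^m\ \leq\ (\log_2h(t))^m .
\]
This fails for $t$ close to $r$.
\end{proof}

For an algebra $B$ and a set $Z$, we write $B\langle Z\rangle$ for the free product of $B$ and of the free algebra on $Z$.

\begin{lemma}\label{outside}
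If $B^{op}\otimes B$ is a domain, every element of $B\langle Z\rangle$ outside $B$ is free over $B$.
\end{lemma}

\begin{proof}
Grade $B\langle Z\rangle$ by the degree in $Z$, and let $d\geq1$ be the highest degree occurring in the given element $v$. The component of degree $d$ of $B\langle Z\rangle$ is $B\otimes W\otimes B$, where $W=\Bbbk Z\otimes(B\otimes\Bbbk Z)^{\otimes(d-1)}$. Choose a linear form $\psi$ on $W$ such that $\id\otimes\psi\otimes\id$ sends the highest component of $v$ to a nonzero tensor $\sum a_i\otimes a_i'$. By hypothesis, the map
\[
\mu:B\otimes B\to B\otimes B,\qquad b\otimes b'\mapsto\sum ba_i\otimes a_i'b'
\]
is injective.

Let $f\in B\langle X\rangle$ be nonzero, with highest component $\theta\in B^{\otimes(j+1)}$. The component of degree $jd$ of $f(v)$ lies in $B\otimes(W\otimes B)^{\otimes j}$. Apply $\psi$ to each factor $W$. The result is obtained from $\theta$ by applying $\mu$ in turn to the $j$ pairs of adjacent factors. It is therefore not zero.
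\end{proof}

\begin{proposition}\label{escape}
Let $H$ be a connected Hopf algebra such that $H^{op}\otimes H$ is a domain. Suppose that $H=B\langle Z\rangle$ as an algebra, with $Z$ nonempty. Then some primitive element lies outside $B$, and so is free over $B$.
\end{proposition}

Note that $B$ is not assumed to be a Hopf subalgebra.

\begin{proof}
Suppose that $P(H)\subset B$. Let $m$ be the least integer such that $H_{[m]}\cap H_+$ contains an element $v\notin B$. Then $m\geq2$. By (\ref{not}.$i$), the tensor $\tau=\rD^{(m)}(v)$ lies in $Q^{\otimes m}$ for some nonzero finite dimensional $Q\subset P(H)$. The Hopf subalgebra $R$ generated by $Q$ lies in $B$. It has infinite dimension, because a nonzero element of $H_+$ cannot be algebraic in the domain $H$.

By (\ref{ann}), some nonzero $w\in R$ kills $\tau$. Then $\rD^{(m)}(w\cdot v)=0$, so that $w\cdot v\in H_{[m-1]}\cap H_+$.

On the other hand, $w_{(1)}XS(w_{(2)})$ is a nonzero element of degree one of $B\langle X\rangle$, as we see by applying $\varepsilon$ to its right factor. Since $v$ is free over $B$ by (\ref{outside}), we have $w\cdot v\notin B$. This contradicts the choice of $m$. The last assertion follows from (\ref{outside}).
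\end{proof}

\begin{theorem}\label{main}
Let $H$ be a connected Hopf algebra of countable dimension which, as an algebra, is of the form $B\langle z_1,z_2,\dots\rangle$ with infinitely many $z_i$. Suppose that $\Bbbk$ has characteristic zero, or that $B=\Bbbk$. Then $H$ has a complement. If $H$ is cofree, it is isomorphic to the Hopf algebra of a brace algebra.
\end{theorem}

\begin{proof}
The algebra $H^{op}\otimes H$ is a domain. In the first case this is (\ref{not}.$iv$), and in the second case it is the algebra of an ordered monoid. A finitely generated Hopf subalgebra $K$ lies in $B'=B\langle z_1,\dots,z_n\rangle$ for some $n$, and $H=B'\langle z_{n+1},\dots\rangle$. By (\ref{escape}), some primitive element is free over $B'$, hence over $K$. We conclude by (\ref{generic}) and (\ref{crit}.$i$).
\end{proof}

From now on, a \emph{graded} Hopf algebra is $\mathbb N$-graded with $H_0=\Bbbk$. It is \emph{free} if it is a free algebra on homogeneous generators.

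\begin{corollary}\label{fcf}
Over any field, every free and cofree graded Hopf algebra of countable dimension is isomorphic to the Hopf algebra of a brace algebra.
\end{corollary}

\begin{proof}
By (\ref{main}), we may assume that $H$ has a finite number $s$ of free generators. Let $g(t)$ and $p(t)$ be the Hilbert series of the space of generators and of $P(H)$. As in the proof of (\ref{crit}), a graded projection onto $P(H)$ gives a graded isomorphism of coalgebras $H\simeq T(P(H))$. Hence $1/(1-g)=1/(1-p)$, and $\dim P(H)=s$.

Suppose that $s\geq2$. Let $x$ be a generator of least degree, and $y$ one of least degree among the others. Then $x$ is primitive and $\rD(y)\in\Bbbk[x]\otimes\Bbbk[x]$, so $x\cdot\rD(y)=0$. The elements $[x,y]$, $[x,[x,y]]$, \dots\ are thus primitive. They are linearly independent, a contradiction.

So either $H=\Bbbk$, or $H=\Bbbk[x]$ with $P(H)=\Bbbk x$. In the latter case $x^2H$ is a complement.
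\end{proof}

\section{The link with pre-Lie algebras.}

In this part, $\Bbbk$ has characteristic zero. To ask which Lie algebras have a pre-Lie product is the algebraic form of Milnor's question on left invariant affine structures \cite{Mi}. In finite dimension there are many obstructions: a nonzero perfect Lie algebra has no such product \cite{He}, and some nilpotent ones have none either \cite{Be}. All these obstructions vanish in an infinite free product.

\begin{corollary}\label{lie}
Let $L_1,L_2,\dots$ be an infinite sequence of nonzero Lie algebras of at most countable dimension. Their free product $L$ has a pre-Lie product.
\end{corollary}

\begin{proof}
The algebra $\U(L)$ is the free product of the $\U(L_i)$. A finitely generated subalgebra lies in the free product of the first $n$ factors, for some $n$. Any nonzero element of $L_{n+1}$ is primitive and free over it. Apply (\ref{generic}) and (\ref{crit}.$ii$).
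\end{proof}

Taking every $L_i$ equal to $\mathfrak{sl}_2$, we obtain a perfect example. It would not be enough to ask that $L$ contain a free Lie algebra of infinite rank.

\begin{proposition}
Let $\mathfrak a$ be the complex simple Lie algebra of type $E_8$, and let $F$ be a free complex Lie algebra. Then $L=\mathfrak a\oplus F$ has no pre-Lie product.
\end{proposition}

\begin{proof}
Suppose that $J$ is a complement in $\U(L)$. For $u\in\U(\mathfrak a)_+$, there are unique $a(u)\in\mathfrak a$ and $f(u)\in F$ such that $r(u)=u+a(u)+f(u)$ lies in $J$.

Assume that $f(u_1)$ and $f(u_2)$ are linearly independent. By the Shirshov--Witt theorem, they generate freely a Lie subalgebra of $F$. A free Lie algebra of rank two has exponential growth, while $\U(\mathfrak a)$ has polynomial growth. So some nonzero Lie polynomial $w$ vanishes on the pair $u_1+a(u_1)$, $u_2+a(u_2)$. As $\U(\mathfrak a)$ commutes with $F$, we get
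\[
w(r(u_1),r(u_2))=w(f(u_1),f(u_2))\neq0 .
\]
The left side lies in $J$ and the right side in $L$, which is impossible.

Hence $f$ has rank at most one, and the image $N$ of $\U(\mathfrak a)_+$ in $\U(L)_+/J\simeq L$ is an $\mathfrak a$-module of dimension at most $249$. The natural map $\mathfrak a\to N$ is an injective $1$-cocycle. By Whitehead's lemma it is a coboundary, so some vector of $N$ has zero stabilizer. But $N$ is the sum of a trivial module and of at most one adjoint module, and no vector of such a module has zero stabilizer.
\end{proof}

\section{Link with $\mathcal B_\infty$-algebras and with gradings.}

A $\mathcal B_\infty$-algebra is, in the sense of \cite[5.4]{O-G}, a space $V$ with a Hopf algebra structure on the coalgebra $T(V)$. We now show that such a structure cannot always be brought to brace form, and that gradings cannot always be kept in (\ref{fcf}).

\subsection{A cofree Hopf algebra which comes from no brace algebra.}

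As in Benoist's counterexample \cite{Be}, the obstruction is the lack of small representations.

\begin{proposition}
Over any field, there is a cofree graded Hopf algebra $H$ with $\dim P(H)=3$ which is not isomorphic to the Hopf algebra of a brace algebra, even when the grading is forgotten.
\end{proposition}

\begin{proof}
The free Lie algebra on two letters $x,y$ of degree $1$ has dimension $18$ in degree $7$. Let $\alpha_1,\dots,\alpha_9,\beta_1,\dots,\beta_9$ be a basis of this component. Let $A$ be the free algebra on $x$, $y$ and a letter $z$ of degree $14$. We make it a graded Hopf algebra by declaring $x$ and $y$ primitive and setting
\[
\rD(z)=\sum_{i=1}^9\alpha_i\otimes\beta_i .
\]
This coproduct is coassociative because the $\alpha_i$ and $\beta_i$ are primitive. The graded dual $H$ of $A$ is cofree. Its primitive elements are spanned by $x^*,y^*,z^*$, taken in the basis dual to the words. Since $\Bbbk\langle x,y\rangle$ is cocommutative, we have for $a,b\in H_7$
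\[
ab-ba=\omega(a,b)\,z^*,\qquad\omega(a,b)=\sum_{i=1}^9\big(a(\alpha_i)b(\beta_i)-b(\alpha_i)a(\beta_i)\big).
\]
The form $\omega$ has rank $18$.

Suppose that $J$ is a complement. The right module $H/J$ has dimension $4$. So the elements of $H_7$ which act on it by zero form a subspace of codimension at most $16$. One of them lies outside the radical of $\omega$, and therefore $z^*$ acts by zero. This means that $z^*\in J$, a contradiction. We conclude by (\ref{crit}.$i$).
\end{proof}

\subsection{The smallest free and cofree Hopf algebras.}

For a graded Hopf algebra $H$, let $E_n(H)$ be the component of degree $n$ of the cohomology of
\[
H_+\xrightarrow{\ \rD\ }H_+^{\otimes2}\xrightarrow{\ \rD\otimes\id-\id\otimes\rD\ }H_+^{\otimes3}.
\]
If the $H_n$ have finite dimension, $E_n(H)$ is dual to the space of minimal relations of degree $n$ of the graded dual algebra. So $H$ is cofree when all the $E_n(H)$ vanish.

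\begin{definition}
Let $s\geq1$. Start from the free algebra on $s$ primitive generators of degree $1$. For $n=2,3,\dots$ in turn, choose cocycles representing a basis of the space $E_n$ of the Hopf algebra built so far. Adjoin one free generator of degree $n$ for each of them, with this cocycle as reduced coproduct. We denote the union by $H(s)$.
\end{definition}

The step $n$ kills $E_n$ and changes nothing in lower degrees. Hence $H(s)$ is free and cofree, and by (\ref{fcf}) it is the Hopf algebra of a brace algebra.

\begin{proposition}
If $\Bbbk$ has odd characteristic $p$, then $H(1)$ has no homogeneous complement. So it is not isomorphic, as a graded Hopf algebra, to the Hopf algebra of a graded brace algebra.
\end{proposition}

\begin{proof}
Let $x$ be the generator of degree $1$. As $\rD(x^2)=2\,x\otimes x$, no generator is added in degree $2$, and there is no nonzero primitive element in that degree. A homogeneous complement would thus contain $x^2$, and with it the nonzero primitive element $x^p$.
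\end{proof}

\begin{remark}
Foissy \cite{F3} shows that free and cofree graded Hopf algebras of finite type are determined by their Hilbert series. In characteristic zero he also states a classification without gradings, by the number of generators of the Lie algebra $P(H)$. We have used neither statement, and the second one calls for some care.

By construction, the image of $P(H(s))$ in $H(s)_+/H(s)_+^2$ has dimension $s$. So the $H(s)$ are pairwise non isomorphic, even without their gradings, and (\ref{fcf}) cannot be reduced to one model such as planar rooted trees. Yet for $s\geq2$ they have infinite rank, by the proof of (\ref{fcf}), so that none of the Lie algebras $P(H(s))$ is finitely generated, by (\ref{escape}). The number of generators of $P(H)$ therefore does not separate them.

One can see this phenomenon directly in $H(2)$, in characteristic zero. Let $x,y$ be the generators of degree $1$, and let $u$ be the generator of degree $2$, chosen with $\rD(u)=x\otimes y-y\otimes x$. The $32$ words $w$ of length $5$ in $x,y$ give elements $w\cdot u$ which are linearly independent modulo $\Bbbk\langle x,y\rangle$. Their reduced coproducts lie in the component of degree $7$ of the exterior square of the free Lie algebra on $x,y$. Its dimension is $2\cdot9+1\cdot6+2\cdot3=30$. So at least two independent combinations of the $w\cdot u$ are primitive, and they lie outside $\Bbbk\langle x,y\rangle$.
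\end{remark}

\end{document}
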